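\documentclass[11pt]{amsproc}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
\newtheorem{ex}[subsubsection]{Example}
\numberwithin{equation}{subsection}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\overline{\QQ}_\ell}
\newcommand{\mF}{\mathcal F}
\newcommand{\mV}{\mathcal V}
\newcommand{\mC}{\mathcal C}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

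\begin{document}
\title{On the Tate conjecture in towers of varieties over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the Tate conjecture for divisors holds asymptotically in every $\ell$-adic tower of \'etale covers of a smooth projective variety over a finite field, and in ramified $\ell$-adic towers of surfaces. The cycles are the irreducible components of a basic locus, as for Shimura varieties.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We begin with the question that motivates this article. Let $\FF_q$ be a finite field of characteristic $p$, with algebraic closure $k$. For a smooth projective variety $Y$ over $\FF_q$, let $\rho(Y)$ be the rank of its Picard group. Let $r(Y)$ be the order of the pole of $\zeta(Y,s)$ at $s=1$, i.e.\ the multiplicity of $q$ as an eigenvalue of Frobenius on the second cohomology. Then $\rho(Y)\leq r(Y)$, and the Tate conjecture for divisors predicts equality. It is known only for special classes of varieties (see \cite{To}), the difficulty being that a pole gives no indication of where to find a divisor.

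For mod $p$ fibers of Shimura varieties, Xiao and Zhu \cite{XZ1} found where the cycles are. Under suitable hypotheses, the Tate classes of middle degree with general Satake parameter are spanned by the irreducible components of the basic locus. The independence of these components comes from the determinant formula of \cite{XZ2}. We show that for divisors this phenomenon is not special to Shimura varieties. It takes place on every variety that carries an infinite $\ell$-adic tower.

Let $X$ be a smooth projective geometrically connected variety over $\FF_q$ of dimension at least two, and let $D\subset X$ be a strict normal crossings divisor, possibly empty. A \emph{tower} over $(X,D)$ is a sequence
\[\cdots\to X_2\to X_1\to X_0=X\]
of finite surjective morphisms of normal, geometrically connected varieties over $\FF_q$ with the following properties. Each $\pi_n:X_n\to X$ is \'etale over $X-D$, is tame along $D$, and becomes Galois over $k$, and its degree $d_n$ tends to infinity. Frobenius acts on
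\[G=\varprojlim\Gal(X_{n,k}/X_k)\]
by an automorphism $\sigma$. We say that the tower is \emph{of $\ell$-adic type} if, for a prime $\ell\neq p$, the group $G$ has an infinite $\ell$-adic Lie quotient with $\sigma$-stable kernel.

We call a point $x\in X(k)$ \emph{basic} if a positive proportion of its preimages are rational over a fixed finite field, i.e.\ if for some $m$
\[\lim_{n\to\infty}\#\big(\pi_n^{-1}(x)\cap X_n(\FF_{q^m})\big)/d_n>0.\]
(The sequence is non-increasing.) The \emph{basic locus} $Z\subset X$ is the Zariski closure of the set of basic points. Our main result is the following.

\begin{thm}\label{T:main}
Let $(X_n)$ be a tower of $\ell$-adic type over $(X,D)$, and assume that $D=\emptyset$ or $\dim X=2$. Then $Z\neq X$. Let $A_n\subset H^2(X_{n,k},\Ql)$ be the span of the classes of the irreducible components of codimension one of $\pi_n^{-1}(Z)_k$. Then $q$ has multiplicity $o(d_n)$ as an eigenvalue of Frobenius on $H^2(X_{n,k},\Ql)/A_n$. In particular,
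\[r(X_n)-\rho(X_n)=o(d_n).\]
\end{thm}

If $D\neq\emptyset$, the surfaces $X_n$ may have quotient singularities, and resolving them does not change $r-\rho$. We assume nothing else about $X$. It need not lift to characteristic zero, and it need not have any Hecke correspondences.

The number $r(X_n)$ can be of order $d_n$, and our second result computes it. A tower of surfaces is called \emph{fibered} if, from some level on, it is birationally pulled back from a tower of curves (Definition~\ref{D:fibered}).

\begin{thm}\label{T:mass}
Let $(X_n)$ be a tower of surfaces of $\ell$-adic type which is not fibered, and assume that $\sigma=1$. Then
\[\lim_{n\to\infty}\frac{r(X_n)}{d_n}=\lim_{n\to\infty}\frac{\rho(X_n)}{d_n}=\sum_C\frac1{|G_C|}.\]
The sum is finite, and is taken over the irreducible curves $C\subset X$ whose decomposition group $G_C\subset G$ is finite.
\end{thm}

For a family of abelian varieties over $X$ with a supersingular fiber, and the corresponding tower of level structures, these curves are the supersingular curves. We refer to \S~\ref{SS:examples} for this and other examples. In terms of Brauer groups, Theorem~\ref{T:main} is an asymptotic form of Artin's finiteness conjecture, and in the Iwasawa-theoretic setting it gives a power saving.

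\begin{cor}\label{C:Brauer}
Assume that $D=\emptyset$ and $\sigma=1$, that $G$ is a closed subgroup of $\GL_N(\ZZ_\ell)$ of dimension $e>0$ with $\ell\neq p$, and that $X_n$ corresponds to its congruence subgroup of level $\ell^n$. Then the corank of $\Br(X_n)[\ell^\infty]$ is $O(d_n^{1-1/e})$.
\end{cor}

Tate cycles in basic loci of Shimura varieties were studied by Tian--Xiao \cite{TX}, by Xiao--Zhu \cite{XZ1}, and at ramified primes by van den Hove \cite{vdH}. These works use automorphic methods to count Tate classes. Limit distributions of Frobenius eigenvalues were studied by Drinfeld--Vl\u{a}du\c{t} \cite{DV} and Serre \cite{Se} for curves, and by Tsfasman and Zykin more generally (see \cite{Zy}). We take the use of the Fej\'er kernel from this literature. The fibered case of Theorem~\ref{T:main} is close to the rank bounds of Brumer \cite{Br} and Ellenberg \cite{El}. The main new case is that of towers which are not fibered, where the divisors have to be found and shown to be independent.

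Our results are asymptotic, and they do not prove the Tate conjecture for any single $X_n$. They also concern a fixed finite field, and unlike \cite{XZ1} they say nothing about cycles of higher codimension.

\medskip
The article is organized as follows. In \S~\ref{S:towers}, we show that $Z\neq X$. This rests on the existence of crystalline companions \cite{Ke2}.

For a surface, one would then like to read off $r(X_n)$ from the numbers of points of $\pi_n^{-1}(Z)$. The obstacle is $H^3$, which has larger weight than $H^2$ and whose dimension is only known to be $O(d_n)$. Over $\CC$, Gromov \cite{Gr} showed by $L^2$-methods that such large odd cohomology comes from a fibration. In \S~\ref{S:H1}, we prove a statement about traces of Frobenius which takes the place of this result. The proof combines Tate's theorem, the Hodge index theorem, and a sumset inequality applied to Weil numbers.

In \S~\ref{S:matrix}, we prove that the intersection matrix of the basic curves is asymptotically nondegenerate. This plays the role of the determinant formula of \cite{XZ2}. In \S~\ref{S:proofs}, we deduce the results stated above.

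\subsection*{Notations and conventions}
We write $\bar Y=Y_k$ and $H^i(Y)=H^i(\bar Y,\Ql)$, with dimension $b_i(Y)$ and geometric Frobenius $F$. We fix an isomorphism $\Ql\cong\CC$ and omit Tate twists. Multiplicities of eigenvalues are algebraic multiplicities. For a tower, we put $K_n=k(\bar X_n)$, and we let $G_n\subset G$ be the open normal subgroup fixing $K_n$. For $W\subset X$ closed, $W_n$ denotes its reduced preimage in $X_n$. The symbols $O$ and $o$ refer to $n\to\infty$.

We use the Hodge index theorem on a surface in two forms. Two real classes of positive square are never orthogonal. Two nonzero nef real classes are orthogonal if and only if they are proportional and have square zero.

\section{Towers and their basic loci}\label{S:towers}

\subsection{Towers of surfaces}
Assume that $\dim X=2$. By Abhyankar's lemma, $\bar X_n\to\bar X$ is \'etale locally a quotient of the cover obtained by extracting roots, of order prime to $p$, of local equations of the components of $D$. We record the standard consequences.
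\begin{itemize}
\item Stabilizers of points have order prime to $p$. Hence a tower remains tame after pullback to another normal crossings model and normalization.
\item The reduced preimage of each component of $\bar D$ is smooth.
\item $X_n$ has only tame cyclic quotient singularities, lying over the crossing points of $D$. So it is $\QQ$-factorial and a rational homology manifold, and its cohomology is pure.
\item Let $Y_n\to X_n$ be the minimal resolution. Then $H^1(Y_n)=H^1(X_n)$, and $H^2(Y_n)$ is the direct sum of $H^2(X_n)$ and the span of the exceptional curves.
\end{itemize}

\begin{lem}\label{L:Betti}
\begin{enumerate}
\item For every curve $W\subset X$, we have $b_i(W_n)=O(d_n)$.
\item After a finite extension of $\FF_q$, there is a curve $C\subset X$, not contained in $D$, such that each $C_n$ is smooth, geometrically connected and contained in the smooth locus of $X_n$, and $H^1(X_n)\to H^1(C_n)$ is injective.
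\item We have $b_i(X_n)=O(d_n)$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $W_n\to W$ has degree at most $d_n$, is \'etale outside a fixed finite set, and is tame on normalizations. So (1) follows from the Hurwitz formula. For (2), take a smooth ample curve transverse to $D$. The complement of $C_n$ is an affine rational homology manifold of dimension two, so its $H^0_c$ and $H^1_c$ vanish. Now $b_3(X_n)=b_1(X_n)=O(d_n)$, and by tameness \cite{Il} the Euler characteristic of $X_n$ is $d_n\chi(X-D)+\chi(D_n)$. This gives (3).
\end{proof}

\begin{dfn}\label{D:fibered}
A tower of surfaces is \emph{fibered} if there exist $n_0$ and a subfield $L\subset K_{n_0}$ of transcendence degree one over $k$ such that, for all $n\geq n_0$, the field $K_n$ is generated over $K_{n_0}$ by elements algebraic over $L$.
\end{dfn}

\subsection{The basic locus}
Here $X$ has arbitrary dimension. We need the following case of Deligne's companion conjecture, which combines work of L.~Lafforgue, Deligne, Abe and Kedlaya.

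\begin{thm}[{\cite[Theorem 0.1.1]{Ke2}}]\label{T:companions}
Let $U$ be a smooth variety over $\FF_q$, and let $\mathcal E$ be an irreducible lisse $\Ql$-sheaf on $U$ with determinant of finite order. Then $\mathcal E$ is pure of weight zero, its Frobenius characteristic polynomials have coefficients in a number field $E$, and their roots are units away from $p$. For every place of $E$ above $p$, there is an overconvergent $F$-isocrystal on $U$ with the same characteristic polynomials.
\end{thm}

\begin{prop}\label{P:not dense}
For a tower of $\ell$-adic type, $Z\neq X$.
\end{prop}
\begin{proof}
Suppose that the basic points are dense. We only use the covers $U_n$ of $U=X-D$. Density is preserved when we divide the tower by a $\sigma$-stable closed normal subgroup of $G$, replace $U$ by some $U_n$, or extend $\FF_q$. So we may assume that $G$ is an infinite closed subgroup of $1+\ell^2M_N(\ZZ_\ell)$. In particular, $G$ is torsion-free.

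The $\FF_{q^m}$-points in a fiber of $U_n\to U$, if there are any, form a torsor under $(G/G_n)^{\sigma^m}$. Since a basic point exists, there is an $m$ for which this subgroup has bounded index in $G/G_n$. The index is the size of the image of the twisted conjugacy class $\{g\sigma^m(g)^{-1}\mid g\in G\}$. So this class is finite and $G^{\sigma^m}$ is open. After further replacements, we may assume that $\sigma=1$.

The tower is then given by a homomorphism $\pi_1(U)\to G$, and thus defines a lisse sheaf $\mathcal L$ of rank $N$ with geometric monodromy group $G$. A point is basic if and only if its Frobenius acts trivially on $\mathcal L$.

Let $\mathcal E$ be an irreducible constituent of $\mathcal L\otimes\Ql$. Its determinant is the product of a character of finite order and a character of $\Gal(k/\FF_q)$ \cite[1.3.4]{De}. Evaluating at a basic point, we see that it has finite order. So Theorem~\ref{T:companions} applies. At every point, the slopes of each companion of $\mathcal E$ add up to zero. By the Grothendieck--Katz specialization theorem (\cite{Ka}, \cite[\S 3]{Ke1}), the locus where they all vanish is therefore closed. It contains the basic points, so it is $U$.

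By Kronecker's theorem, all Frobenius eigenvalues of $\mathcal L$ are now roots of unity. They are congruent to $1$ modulo $\ell^2$, so they equal $1$. By Chebotarev's theorem, $G$ consists of unipotent matrices. But $\mathcal L$ is pure, so $G$ acts semisimply \cite[3.4.1]{De}. Hence $G=1$, a contradiction.
\end{proof}

\begin{lem}\label{L:nonbasic}
Assume that $\dim X=2$, and let $C\subset X$ be an irreducible curve not contained in $Z$. Then $C_n$ has $o(d_n)$ irreducible components over $\FF_q$.
\end{lem}
\begin{proof}
Choose a smooth point $x\in C(\FF_{q^m})$ outside $Z$ over which all $C_n\to C$ are \'etale. The number of components is at most the number of orbits of $F^m$ on $\pi_n^{-1}(x)$. For each $j$, there are $o(d_n)$ orbits of length at most $j$, since $x$ is not basic, and there are at most $d_n/j$ longer orbits.
\end{proof}

\subsection{Multiplicities of eigenvalues}
Let $\omega,\omega_1,\dots,\omega_h$ be complex numbers of absolute value one. Put $s_m=\sum_i\omega_i^m$, and let $\mu$ be the number of $i$ with $\omega_i=\omega$. For each integer $M\geq1$, expanding $\frac1M\sum_i\big|\sum_{m=1}^M(\omega_i/\omega)^m\big|^2$ gives
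\begin{equation}\label{E:Fejer}
0\leq M\mu\leq h+2\,\mathrm{Re}\sum_{m=1}^M\Big(1-\frac mM\Big)\omega^{-m}s_m .
\end{equation}
The next lemma is a form of the arguments in \cite{DV,Br,Se}.

\begin{lem}\label{L:curves}
Let $B_n$ be smooth projective geometrically connected curves over $\FF_q$ of genus $g_n$. Let $\mF_n$ be a lisse sheaf on a dense open subset $j:B_n^\circ\to B_n$, of fixed rank $e$ and pure of fixed weight. Assume that $g_n$ and $h_n=\dim H^1(\bar B_n,j_*\mF_n)$ are $O(d_n)$. Then any given number has multiplicity $o(d_n)$ as an eigenvalue of $F$ on $H^1(\bar B_n,j_*\mF_n)$.
\end{lem}
\begin{proof}
Put $a_m=q^{-m/2}\#B_n(\FF_{q^m})$. Applying \eqref{E:Fejer} with $\omega=1$ to the normalized eigenvalues on $H^1(B_n)$ gives
\[2\sum_{m\leq M}(1-m/M)a_m\leq 2g_n+O_M(1).\]
By \cite[1.8.1 and 3.2.3]{De} and the trace formula, the normalized eigenvalues on $H^1(\bar B_n,j_*\mF_n)$ have absolute value one and satisfy $|s_m|\leq ea_m+O_M(1)$ for $m\leq M$. So \eqref{E:Fejer} gives $M\mu\leq h_n+2eg_n+O_M(1)$. Let first $n$, and then $M$, tend to infinity.
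\end{proof}

\section{Frobenius eigenvalues on the first cohomology of a surface}\label{S:H1}

The goal of this section is the following.

\begin{prop}\label{P:trace}
Let $(X_n)$ be a tower of surfaces which is not fibered. Then for each $m\geq1$,
\[\tr(F^m\mid H^1(X_n))=o(d_n).\]
\end{prop}

The idea is that a product of two eigenvalues on $H^1$ is an eigenvalue on $H^2$, unless there is a fibration. Since $H^2$ has dimension $O(d_n)$, the eigenvalues on $H^1$ must satisfy many multiplicative relations, and these cause cancellation in the trace.

\subsection{A bound for a single surface}
Let $Y$ be a smooth projective geometrically connected surface over $\FF_q$ with $V=H^1(Y)\neq0$. Let $b$ be the dimension of the image of the cup product $\wedge^2V\to H^2(Y)$. Let $g$ be the largest genus of a smooth curve onto which $\bar Y$ maps, with $g=0$ if there is none.

Let $\Xi$ be the quotient of $\overline\QQ^\times$ by the roots of unity. It is a $\QQ$-vector space with an action of $\Gal(\overline\QQ/\QQ)$, and we write it additively. For $c\in\Xi$, let $\rk(c)$ be the dimension of the affine span of its Galois orbit. Let $V_c\subset V$ be the sum of the eigenspaces of $F$ whose eigenvalues have class $c$. The function $\mu(c)=\dim V_c$ is Galois invariant.

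\begin{thm}\label{T:Albanese}
For every integer $R\geq1$,
\[\sum_{\rk(c)>R}\mu(c)\leq\frac{12\,b}{\sqrt R}+3g+\frac32\sqrt b\,\log_2\dim V.\]
\end{thm}

The proof will be given in \S~\ref{SS:proof Albanese}, after two lemmas.

\subsection{Nef classes attached to eigenvalues}

\begin{lem}\label{L:nef}
To each $c$ with $V_c\neq0$ one can attach a nonzero nef class $N_c\in\NS(\bar Y)_\RR$ with the following properties.
\begin{enumerate}
\item The relation $N_c\cdot N_d=0$ is Galois invariant.
\item If $N_c\cdot N_d\neq0$, the image of $V_c\otimes V_d\to H^2(Y)$ has dimension at least $\frac12\min(\mu(c),\mu(d))$.
\item Let $P$ be a nonempty Galois stable set such that $N_c\cdot N_d=0$ for all $c,d\in P$. Then there is a fibration $\bar Y\to B$ onto a smooth curve such that, for $c\in P$, we have $V_c\subset H^1(B)$ and $N_c$ is proportional to the class of a fiber.
\end{enumerate}
\end{lem}
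\begin{proof}
Let $a:\bar Y\to A$ be the Albanese map, so that $V=H^1(A)$. Regard $E=\End(A)\otimes\QQ$ as an algebra of operators on $V$. Tate's theorem \cite{Ta}, applied over a large finite field, gives
\[E\otimes\CC=\prod_c\End(V_c).\]
Choose an ample class $\theta$ on $A$, with Rosati involution $\dagger$. It gives an isomorphism $h\mapsto\theta_h$ from the $\dagger$-symmetric elements of $E_\RR$ to $\NS(A)_\RR$, under which the elements with nonnegative eigenvalues correspond to the nef classes \cite[\S\S 20--21]{Mu}. If we view classes in $\wedge^2V$ as maps $V^*\to V$, then $\theta_h=h\circ\theta$. Thus the image of $\theta_h$ is $h(V)$.

Let $x\mapsto\bar x$ be complex conjugation on $E\otimes\CC$. By positivity of $\dagger$, the map $x\mapsto\bar x^\dagger$ is the adjoint for some Hermitian inner products on the $V_c$. If $e\in\End(V_c)$ is a nonzero orthogonal projector, then $e^\dagger=\bar e$, and $e+e^\dagger$ is real, symmetric and positive semidefinite. So
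\[N(e)=a^*\theta_{e+e^\dagger}\]
is nef. It is also nonzero. Indeed, let $C\subset\bar Y$ be a smooth ample curve. Its Jacobian surjects onto $A$, and the class of $C$ in its Jacobian is a positive multiple of a power of the theta divisor. Hence every nonzero nef class on $A$ has positive degree on $C$.

Let $e_c$ be the projector onto $V_c$, and put $N_c=N(e_c)$. The $e_c$ are polynomials in a power of Frobenius with algebraic coefficients, and $\tau(e_c)=e_{\tau c}$ for $\tau\in\Gal(\overline\QQ/\QQ)$. Since $\dagger$ and the intersection form are defined over $\QQ$, this proves (1).

For $0\neq v\in V_c$, let $e$ be the orthogonal projector onto $\CC v$, and put $N_v=N(e)$. The operator $e+e^\dagger$ is a sum of two orthogonal projectors of rank one. So its image contains $v$ and has dimension at most two. It follows that $\theta_{e+e^\dagger}=v\wedge v'$ for some $v'\in V$, and that the cohomology class of $N_v$ is $v\cup v'$. For nonzero $v\in V_c$ and $w\in V_d$, we obtain
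\begin{equation}\label{E:CdF}
v\cup w=0\ \Longrightarrow\ N_v\cdot N_w=0\ \Longrightarrow\ N_v\text{ and }N_w\text{ are proportional}.
\end{equation}

We prove (2). Suppose that there are $v_1,v_2\in V_c$ for which $N_{v_1}$ and $N_{v_2}$ are not proportional. By \eqref{E:CdF}, the map $w\mapsto(v_1\cup w,v_2\cup w)$ is injective on $V_d$, and (2) follows. The same holds with $c$ and $d$ exchanged. Note that $N_c$ is the sum of the $N_v$ over an orthogonal basis of $V_c$. So in the remaining case, every $N_v$ is proportional to $N_c$ and every $N_w$ to $N_d$. Then $N_v\cdot N_w\neq0$, and cup product with any nonzero $v$ is injective on $V_d$.

For (3), note that $e=\sum_{c\in P}e_c$ lies in $E$ and is $\dagger$-symmetric. Let $u:A\to A$ be an integral multiple of $e$. Then $(u\circ a)^*\theta$ is a positive multiple of $\sum_{c\in P}N_c$, so it is nonzero and has square zero. Therefore the image of $u\circ a$ is a curve. Its Stein factorization is the desired fibration.
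\end{proof}

\begin{lem}\label{L:sumset}
Let $S,T$ be nonempty finite subsets of a $\QQ$-vector space. If the affine span of $S\cup T$ has dimension greater than $R\geq1$, then
\[|S+T|\geq\tfrac12\sqrt R\,\min(|S|,|T|).\]
\end{lem}
\begin{proof}
We may assume that $|S|\geq|T|=t$. Ruzsa \cite{Ru} proved that if $S+T$ has affine dimension $j$, then
\[|S+T|\geq|S|+jt-j(j+1)/2.\]
In our case this dimension is at least $R$. By taking a general linear projection, we may use the inequality with $j=\min(t,R)$, and we get $|S+T|\geq t(j+1)/2$. This suffices if $t\geq R$. If $t<R$, take the geometric mean with the trivial bound $|S+T|\geq R$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Albanese}}\label{SS:proof Albanese}
For $t\geq1$, let $T_t$ be the set of $c$ with $\rk(c)>R$ and $\mu(c)\geq t$. These sets are Galois stable and decrease with $t$, and we have to bound $\sum_t|T_t|$. Write $c\sim d$ if $c=d$ or $N_c\cdot N_d=0$. By the Hodge index theorem and Lemma~\ref{L:nef} (1), this is a Galois invariant equivalence relation on $T_1$. We call its classes \emph{blocks}, and say that a block $P$ \emph{dominates} $T_t$ if $|P\cap T_t|>\frac23|T_t|$.

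Suppose that $T_t$ is nonempty and not dominated. By grouping the blocks, we can write $T_t=S\sqcup S'$, where both parts have size at least $\frac13|T_t|$ and no block meets both. Let $\mu_2(c)$ be the number of eigenvalues of class $c$ on the image of the cup product. By Lemma~\ref{L:nef} (2), we have $2\mu_2\geq t$ on $S+S'$. Since $T_t$ contains a Galois orbit, Lemma~\ref{L:sumset} gives
\[\tfrac16\sqrt R\,|T_t|\leq\#\{c\in\Xi\mid 2\mu_2(c)\geq t\}.\]
The right hand sides add up to $2b$ as $t$ runs over all positive integers. So the sets $T_t$ which are not dominated contribute at most $12b/\sqrt R$.

Now let $P$ be a block which dominates some $T_t$. It is Galois stable, so it has more than one element, and hence $N_c\cdot N_d=0$ for all $c,d\in P$. Let $\bar Y\to B_P$ be the fibration of Lemma~\ref{L:nef} (3), and put $\mu(P)=\sum_{c\in P}\mu(c)$. Then $\mu(P)\leq2g$. The sets dominated by $P$ contribute at most $\frac32\sum_t|P\cap T_t|=\frac32\mu(P)$.

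For two distinct such blocks $P,P'$, the fiber classes are not proportional. So $\bar Y\to B_P\times B_{P'}$ is surjective, and the K\"unneth formula gives $\mu(P)\mu(P')\leq b$. Thus $\mu(P)\leq\sqrt b$ with at most one exception. Finally, if $P$ dominates $T_t$ and $P'\neq P$ dominates $T_{t'}$ with $t'>t$, then
\[\tfrac23|T_{t'}|<|T_t-P|<\tfrac13|T_t|.\]
So there are at most $1+\log_2\dim V$ dominating blocks. The theorem follows. \qed

\subsection{Proof of Proposition~\ref{P:trace}}

\begin{lem}\label{L:genus}
Let $(X_n)$ be a tower of surfaces which is not fibered. Then the largest genus $g_n$ of a smooth curve onto which $\bar Y_n$ maps is $o(d_n)$.
\end{lem}
\begin{proof}
Suppose that for infinitely many $n$ there is a fibration $\bar Y_n\to B_n$, with connected fibers, onto a curve of genus $g_n\geq\epsilon d_n$. We consider only these $n$. For $n_0<n$, the rational map from $\bar Y_n$ to $B_n\times B_{n_0}$ is a morphism, since both curves have positive genus. If it is surjective, then $4\epsilon^2d_nd_{n_0}\leq b_2(X_n)$. By Lemma~\ref{L:Betti}, we may fix $n_0$ so large that this never happens. Then $k(B_n)$ is the algebraic closure of $L=k(B_{n_0})$ in $K_n$.

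Let $L_\infty$ be the algebraic closure of $L$ in $\bigcup K_n$. The group $G_{n_0}$ acts on it with fixed field $L$. Let $H$ be the kernel of this action. Then $B_n\to B_{n_0}$ is separable of degree $[G_{n_0}:G_nH]$. Let $C$ be as in Lemma~\ref{L:Betti} (2). The map $\bar C_n\to B_n$ is nonconstant, and $\bar C_n\to\bar C_{n_0}$ is separable of degree $[G_{n_0}:G_n]$. So the separable degree of $\bar C_n\to B_n$ is at least $[G_nH:G_n]$. By the Hurwitz formula,
\[[G_nH:G_n](g_n-1)\leq g(C_n)-1=O(d_n).\]
Hence $H$ is finite, and $H\cap G_{n_1}=1$ for some $n_1\geq n_0$. Then $G_{n_1}$ acts faithfully on $L_\infty$, which means that the tower is fibered.
\end{proof}

\begin{lem}\label{L:roots}
Let $O$ be a Galois orbit of algebraic numbers of absolute value $\sqrt q$, and let $s$ be the common size of the nonempty fibers of $O\to\Xi$. Then
\[\Big|\sum_{\beta\in O}\beta^m\Big|\leq\epsilon_m(s)\,q^{m/2}|O|,\]
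where $\epsilon_m(s)$ depends only on $m$ and $s$, and tends to $0$ as $s\to\infty$.
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality, $q^{-m}|O|^{-2}|\sum\beta^m|^2$ is at most the average of the roots of unity $(\beta/\beta')^m$ over the pairs $\beta,\beta'\in O$ with the same class. The set of such pairs is Galois stable. So the average over those pairs for which $(\beta/\beta')^m$ has order $j$ is the average of the primitive $j$th roots of unity, whose absolute value is at most $1/\varphi(j)$. For a given $\beta$, at most $mJ^2$ choices of $\beta'$ give an order $j\leq J$. The whole average is therefore at most $mJ^2/s+\sup_{j>J}1/\varphi(j)$, for every $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:trace}]
Fix $\epsilon>0$. We apply Theorem~\ref{T:Albanese} to $Y_n$. Here $b\leq b_2(X_n)$ and $\dim V$ are $O(d_n)$, and $g=o(d_n)$ by Lemma~\ref{L:genus}. So there is an $R$ such that, for large $n$, at most $\epsilon d_n$ eigenvalues on $H^1(X_n)$ have a class $c$ with $\rk(c)>R$.

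We divide the other eigenvalues into Galois orbits. By Lemma~\ref{L:roots}, there is an $s_0$ such that the orbits with $s>s_0$ contribute at most $\epsilon d_n$ to the absolute value of the trace.

If $\rk(c)\leq R$, the Galois group acts on the linear span of the orbit of $c$ through a finite subgroup of $\GL_{R+1}(\QQ)$. Such subgroups have bounded order, by Minkowski's theorem. Thus the remaining eigenvalues are algebraic integers of bounded degree, all of whose conjugates have absolute value $\sqrt q$. They belong to a finite set independent of $n$. Each has multiplicity $o(d_n)$, by Lemma~\ref{L:Betti} (2) and Lemma~\ref{L:curves} applied to $C_n$. Since $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\section{The intersection matrix}\label{S:matrix}

In this section we work over $k$. We pass to the limit in the tower and apply an $\ell^2$-version of Zariski's lemma. The return to finite level is the standard argument of Kazhdan and L\"uck (see \cite{Lu}).

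\begin{prop}\label{P:independence}
Let $(X_n)$ be a tower of surfaces which is not fibered, and let $W\subset\bar X$ be a curve. Then the space of linear relations among the classes in $H^2(X_n)$ of the irreducible components of $W_n$ has dimension $o(d_n)$.
\end{prop}

We may enlarge $W$ and blow up $\bar X$, since relations pull back injectively to the total transform. So we assume that $W=\bar D$.

\subsection{The matrix at infinite level}
The group $G$ acts, with finitely many orbits, on the set of compatible systems $v=(v_n)$ of irreducible components of the $W_n$. An orbit with stabilizer $G_v$ accounts for $[G:G_vG_n]$ components of $W_n$. This is $o(d_n)$ if $G_v$ is infinite, so we may ignore such orbits. Let $\mV$ be the discrete set of those $v$ for which $G_v$ is finite, and choose $n_0$ so that $G_{n_0}$ acts freely on $\mV$.

Distinct components of $W_n$ over the same component of $W$ are disjoint. So the stabilizer of a point of $v_n$ stabilizes $v_n$. Consequently, for $v\in\mV$ and $n\geq n_0$, the map $\bar X_n\to\bar X_{n_0}$ is \'etale along $v_n$ and sends it isomorphically onto $v_{n_0}$. The self-intersection of $v_n$ is therefore independent of $n$. Each crossing point on $v_{n_0}$ lifts uniquely to $v_n$, with the same local intersection number, and determines one other compatible system.

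It follows that $v_n\cdot w_n$ is eventually constant for $v,w\in\mV$. Denote its limit by $I(v,w)\in\QQ$. The matrix $I$ is symmetric and $G$-invariant, is nonnegative off the diagonal, and has finitely many nonzero entries in each row. Moreover,
\begin{equation}\label{E:folding}
v_n\cdot w_n=\sum_{g\in G_n}I(v,gw)\qquad(n\geq n_0).
\end{equation}
We regard $I$ as a bounded self-adjoint operator on the real Hilbert space $\ell^2(\mV)$. We make $\mV$ a graph by joining $v\neq w$ when $I(v,w)>0$.

\begin{lem}\label{L:injective}
The operator $I$ is negative semidefinite and injective.
\end{lem}
\begin{proof}
Suppose that $\langle Ix,x\rangle>0$ for a finitely supported $x$. As $G$ is infinite and stabilizers are finite, $\langle Ix,gx\rangle=0$ for some $g\in G$. For large $n$, the vectors $x$ and $gx$ give orthogonal divisors of positive square on $\bar X_n$. This contradicts the Hodge index theorem. So $I\leq0$.

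Suppose that $Ix=0$ for some $x\neq0$ in $\ell^2(\mV)$. We may assume that $x$ is supported on one connected component $\mC$ of the graph. Since $\langle I|x|,|x|\rangle\geq\langle Ix,x\rangle=0$, we have $I|x|=0$. So if $x$ vanishes at a vertex, it vanishes at the neighboring ones, and therefore $x$ vanishes nowhere on $\mC$. Thus the kernel of $I$ on $\ell^2(\mC)$ is a line, spanned by a positive vector $x$. This vector is invariant under the stabilizer $\Gamma\subset G$ of $\mC$, which has finitely many orbits on $\mC$. As $x$ is square summable, $\mC$ is finite. So $\Gamma$ is finite, and we may take $x$ to be integral.

Enlarge $n_0$ so that $G_{n_0}\cap\Gamma=1$, and put $P_n=\sum_{v\in\mC}x(v)v_n$. By \eqref{E:folding}, for $n\geq n_0$ the divisor $P_n$ is nef, and its translates under $G_{n_0}/G_n$ are pairwise disjoint. In particular, $\bar X_n\to\bar X_{n_0}$ is a trivial cover over the support of $P_{n_0}$.

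Choose $n_1$ with $d_{n_1}>d_{n_0}$. Then $P_{n_1}$ has a disjoint translate, and the two are numerically proportional by the Hodge index theorem. Numerically trivial divisor classes over $k=\overline\FF_q$ are torsion. So suitable multiples of these two divisors are linearly equivalent, and they define a morphism $\bar X_{n_1}\to\PP^1$ with a fiber supported on $P_{n_1}$. For $n\geq n_1$, the cover $\bar X_n\to\bar X_{n_1}$ is \'etale near this fiber and trivial over it. By proper base change, it is trivial over the strict henselization of $\PP^1$ at the corresponding point. Hence $K_n$ is generated over $K_{n_1}$ by elements algebraic over $k(\PP^1)$. So the tower is fibered, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{P:independence}}
Let $I_n$ be the intersection matrix of the curves $v_n$, indexed by $G_n\backslash\mV$. Every relation among their classes lies in $\ker I_n$. By \eqref{E:folding}, the norms of $I$ and of the $I_n$ are bounded by a constant $\lambda>0$. Put $f_j(t)=(1-t^2/\lambda^2)^j$. For fixed $j$ and large $n$, the diagonal entries of $f_j(I_n)$ agree with those of $f_j(I)$, because the $G_n$ are normal and have trivial intersection. Therefore
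\[\limsup_n\frac{\dim\ker I_n}{d_n}\leq\lim_n\frac{\tr f_j(I_n)}{d_n}=\sum_{v\in G\backslash\mV}\frac{\langle f_j(I)\delta_v,\delta_v\rangle}{|G_v|}.\]
As $j\to\infty$, the operators $f_j(I)$ converge strongly to the projector onto $\ker I$, which is zero by Lemma~\ref{L:injective}. \qed

\section{Proofs of the main results}\label{S:proofs}

Let $(X_n)$ be a tower of $\ell$-adic type. We have $Z\neq X$ by Proposition~\ref{P:not dense}. In proving Theorem~\ref{T:main}, we may extend $\FF_q$: this does not change the basic points, and the multiplicity of $q$ for $F$ is at most that of $q^m$ for $F^m$.

If $X$ is a surface and $W\subset X$ is a curve, let $A_n(W)\subset H^2(X_n)$ be the span of the components of $\bar W_n$. By Lemma~\ref{L:nonbasic}, it is enough to find one curve $W\supset Z$ such that $q$ has multiplicity $o(d_n)$ on $H^2(X_n)/A_n(W)$.

\subsection{Towers of surfaces which are not fibered}
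Let $W$ be any curve containing $Z$. Let $i_n$ be the number of irreducible components of $W_n$ over $\FF_q$, and let $\phi_n(m)$ be the number of components of $\bar W_n$ fixed by $F^m$.

Fix $m$. The trace of $F^m$ on $H^3(X_n)$ is $q^m$ times its trace on $H^1(X_n)$, so both are $o(d_n)$ by Proposition~\ref{P:trace}. The finitely many points of $X(\FF_{q^m})$ outside $W$ are not basic. So the trace formulas for $X_n$ and $W_n$ give
\begin{align*}
\tr(F^m\mid H^2(X_n))&=\#W_n(\FF_{q^m})+o(d_n)\\
&=q^m\phi_n(m)+O(d_nq^{m/2})+o(d_n).
\end{align*}
By Lemma~\ref{L:Betti} (1), the constant in the $O$-term does not depend on $m$.

A component of $W_n$ with $e$ geometric components contributes $e$ to $\phi_n(m)$ if $e\mid m$, and contributes $0$ otherwise. Comparison with an integral shows that
\[2\sum_{m\leq M}(1-m/M)\phi_n(m)\leq Mi_n.\]
Now \eqref{E:Fejer} gives $M\,r(X_n)\leq Mi_n+O(d_n)+o_M(d_n)$, with the $O$-constant independent of $M$. As $M$ is arbitrary,
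\[r(X_n)\leq i_n+o(d_n).\]

On the other hand, by Proposition~\ref{P:independence}, the classes of the $i_n$ components of $W_n$ span a subspace of $A_n(W)$ of dimension $i_n-o(d_n)$, on which $F$ acts by $q$. This proves Theorem~\ref{T:main} in this case. It also shows that $r(X_n)$ and $\rho(X_n)$ are both equal to $i_n+o(d_n)$.

If $\sigma=1$, the number of components over an irreducible curve $C$ is $[G:G_CG_n]$. Its ratio to $d_n$ tends to $1/|G_C|$, read as zero if $G_C$ is infinite. By Lemma~\ref{L:nonbasic}, $G_C$ is infinite for $C\not\subset Z$. This proves Theorem~\ref{T:mass}.

\subsection{Fibered towers}
Let $n_0$ and $L$ be as in Definition~\ref{D:fibered}. We may assume that $L$ is algebraically closed in $K_{n_0}$. After extending $\FF_q$, we find a birational morphism $S\to X_{n_0}$ from a smooth projective surface, on which the preimage of $D$ has strict normal crossings, and a fibration $f:S\to B$ with $k(\bar B)=L$. The generic fiber of $f$ is geometrically integral \cite[Chapter 7]{Ba}. Choose a dense open subset $B^\circ\subset B$ over which the fibers are geometrically integral and $\mF=R^1f_*\Ql$ is lisse. The sheaf $\mF$ is pure of weight one, by the decomposition theorem \cite{BBD}.

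For $n\geq n_0$, let $S_n$ be the normalization of $S$ in $\FF_q(X_n)$. These surfaces form a tower over $S$. Let $S_n\to B_n$ be the Stein factorization of $S_n\to B$. By assumption, $S_n$ is the normalization of $S\times_BB_n$. So the fibers of $S_n\to B_n$ above $B^\circ$ are geometrically irreducible.

Let $Q_n$ be the quotient of $H^2(S_n)$ by the span of an ample class and of the components of all geometric fibers. The Leray spectral sequence and the decomposition theorem, applied to a resolution of $S_n$, give
\[Q_n\cong H^1(\bar B_n,j_*\mF_n),\]
where $\mF_n$ is the pullback of $\mF$. By Lemma~\ref{L:Betti}, both $\dim Q_n$ and the genus of $B_n$ are $O(d_n)$. So $q$ has multiplicity $o(d_n)$ on $Q_n$, by Lemma~\ref{L:curves}.

Let $W\subset X$ be a curve containing $Z$ and the images of the fibers of $f$ over $B-B^\circ$. The pushforward $H^2(S_n)\to H^2(X_n)$ is surjective and commutes with $F$. It sends the components of the fibers into the span of $A_n(W)$ and of the image of one full fiber. Hence the multiplicity of $q$ on $H^2(X_n)/A_n(W)$ exceeds that on $Q_n$ by at most two. This completes the proof of Theorem~\ref{T:main} for surfaces.

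\subsection{Varieties of higher dimension}
Assume that $D=\emptyset$ and $\dim X\geq3$. After extending $\FF_q$, let $S\subset X$ be a smooth surface cut out by general hyperplanes, meeting each component of $Z$ properly. By the Lefschetz theorems, the $S_n$ form a tower over $S$ with the same $(G,\sigma)$, and $H^2(X_n)\to H^2(S_n)$ is injective. The basic locus of $S$ is contained in $Z\cap S$.

Let $E$ be a component of $\bar Z$ of codimension one, with normalization $\widetilde E$. We may assume that the preimage of $\bar S$ in $\widetilde E$ is a unibranch curve. Indeed, for the generic linear section this curve is regular, so its geometric normalization is a universal homeomorphism, and this property spreads out. Let $E'$ be an irreducible component of $E_n$. Its normalization is a connected \'etale cover of $\widetilde E$. The preimage of $\bar S$ in this cover is unibranch, and it is connected by Bertini's theorem \cite[Th\'eor\`eme 7.1]{Jo}. So $E'\cap\bar S_n$ is irreducible.

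Thus every irreducible curve of $\bar S_n$ lying over $Z\cap S$ has its class in the restriction of $A_n$. By the surface case, $q$ has multiplicity $o(d_n)$ on the quotient of $H^2(S_n)$ by this restriction. Since $H^2(X_n)/A_n$ embeds in that quotient, Theorem~\ref{T:main} is proved. \qed

\subsection{Proof of Corollary~\ref{C:Brauer}}
Replacing $X$ by $X_2$, we may assume that $G$ is a torsion-free pro-$\ell$ group. Put $\Lambda=\ZZ_\ell[[G]]$, and let $E$ be the union of the components of $Z$ of codimension one. Consider \'etale cohomology over $\FF_q$. By Shapiro's lemma and the usual finiteness theorems, the maps
\[R\Gamma_{E_n}(X_n,\ZZ_\ell(1))\to R\Gamma(X_n,\ZZ_\ell(1))\]
are obtained from a single map of bounded complexes of finite free $\Lambda$-modules by base change to $\ZZ_\ell[G/G_n]$.

Let $c_n$ be the rank of the cokernel on $H^2$. It is a fixed linear combination of $d_n$ and of the ranks of the base changes of finitely many matrices over $\Lambda$. By Harris' theorem \cite[Theorem 2.1]{BLLS}, the $G_n$-coinvariants of a finitely generated $\Lambda$-module of rank $a$ have $\ZZ_\ell$-rank $ad_n+O(d_n^{1-1/e})$. Therefore $c_n=a'd_n+O(d_n^{1-1/e})$ for some constant $a'$.

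The group $H^2(X_n,\QQ_\ell(1))$ is the space of Tate classes, and the image of the above map is spanned by the components of $E_n$. So Theorem~\ref{T:main} gives $c_n=o(d_n)$, and hence $a'=0$. By the Kummer sequence, the corank of $\Br(X_n)[\ell^\infty]$ is at most $c_n$. \qed

\subsection{Some examples}\label{SS:examples}

\begin{ex}\label{Ex:sheaf}
Let $U$ be any smooth connected surface with a point $x_0\in U(\FF_q)$, and let $\mathcal L$ be a torsion-free lisse $\ZZ_\ell$-sheaf on $U$ with infinite geometric monodromy group $G$. Let $U_n$ be the connected component through the identity of the scheme of isomorphisms $\mathcal L_{x_0}/\ell^n\to\mathcal L/\ell^n$. The covers $U_n\to U_1$ are geometrically Galois of $\ell$-power degree. So they are tame, and extend to a tower of $\ell$-adic type over any normal crossings compactification of $U_1$. Since $r-\rho$ is a birational invariant, any smooth projective models $Y_n$ of the $U_n$ satisfy
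\[r(Y_n)-\rho(Y_n)=o(\deg(U_n/U)).\]
No condition on the ramification of $\mathcal L$ is needed.
\end{ex}

\begin{ex}
In Example~\ref{Ex:sheaf}, let $\mathcal L$ be the Tate module of an abelian scheme whose fiber at $x_0$ has Frobenius equal to an integer $\pm\sqrt q$. Then $\sigma=1$, and the basic points of $U$ are exactly the supersingular points. If the tower is not fibered, each supersingular curve $C\subset U$ accounts asymptotically for $\deg(U_n/U)/|G_C|$ independent divisors.

For Hilbert, quaternionic and Picard modular surfaces at inert primes, the intersection numbers of these curves are given by the matrices of Hecke operators studied in \cite{TX,XZ1,XZ2}. Lemma~\ref{L:injective} then corresponds to the fact that the determinant $\prod_\alpha(e^\alpha\pm1)^{\zeta_\alpha}$ of \cite{XZ2} is not identically zero. For an arbitrary surface through a supersingular curve in the moduli space of abelian varieties, no such formula is available, but Theorem~\ref{T:main} still applies.
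\end{ex}

\begin{ex}
Let $X$ be smooth, projective and connected, of dimension at least two, with a rational point. Assume that $b_1(X)>0$, or that $X$ carries a lisse $\Ql$-sheaf with infinite geometric monodromy. A cofinal chain of characteristic open subgroups of $\pi_1(\bar X)$ defines a tower over $\FF_q$ with $G=\pi_1(\bar X)$, and this tower is of $\ell$-adic type. So the Tate conjecture for divisors holds asymptotically along a tower which is geometrically cofinal among all finite \'etale covers of $X$.
\end{ex}

\end{document}
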